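\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{The central component and the islands of quasiregular Mandelbrot sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been asked whether the Mandelbrot set stays connected when $z^2+c$ is precomposed with an affine or a radial stretch. We prove a form of the Douady--Hubbard theorem which needs no holomorphy. For these stretches, and for every $C^1$ diffeomorphism of suitable power growth, the component of the Mandelbrot set containing $0$ has a parameter of the combinatorial type of each postcritically finite quadratic polynomial. Counted with sign, each type occurs once near this component and zero times elsewhere. A corresponding statement holds in every degree. We then show that this cannot be improved to connectivity: for every $\alpha>1$, the connectedness locus of $|z|^{2\alpha-2}z^2+c$ has infinitely many components, contrary to a prediction made by Bielefeld, Sutherland, Tangerman and Veerman in 1993.
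\end{abstract}

\maketitle

\section{Introduction}

The theorem of Douady and Hubbard \cite{DH82} that the Mandelbrot set $\M$ is connected says, in effect, that all postcritically finite quadratic polynomials lie in one continuum of parameters with bounded critical orbit. The two formulations are equivalent because these polynomials accumulate at every point of $\partial\M$. In this paper we show that the second formulation survives the loss of holomorphy, while the first does not.

Two quasiregular versions of the quadratic family have been studied. Let $h_{K,\theta}$ be the linear map which stretches by $K\geq 1$ in the direction $e^{i\theta}$ and fixes the orthogonal direction. Fletcher and Goodman \cite{FG10} considered
\[ f_c(z)=h_{K,\theta}(z)^2+c,\qquad \M_{K,\theta}=\{c : \text{the $f_c$-orbit of $0$ is bounded}\}. \]
Earlier, Bielefeld, Sutherland, Tangerman and Veerman \cite{BSTV93} used the radial stretch $h_\alpha(z)=z|z|^{\alpha-1}$, with $\alpha>1/2$, in place of $h_{K,\theta}$. We write $\CC_\alpha$ for the resulting set. On numerical evidence, they predicted that $\CC_\alpha$ is always connected, and is not locally connected unless $\alpha=1$.

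Building on \cite{FF12,BF25}, Fletcher \cite{Fle26} recently studied the analogue $\Psi(c)=\psi_c(c)$ of the Douady--Hubbard map on $\C\setminus\M_{K,\theta}$, where $\psi_c$ is the B\"ottcher coordinate. He proved that $\Psi$ is quasiconformal above a certain potential, and that it can fold below it. This leaves the question of what can be said about $\M_{K,\theta}$ itself. Our answer uses Thurston's notion of equivalence.

\begin{definition}\label{def:type}
Let $g$ be a postcritically finite polynomial, and let $Q$ be the union of the forward orbits of its critical points, these included. A branched covering $f:\C\to\C$ has \emph{type $g$} if $\phi_0\circ g=f\circ\phi_1$ for two orientation preserving homeomorphisms $\phi_0,\phi_1$ of $\C$ which are isotopic relative to $Q$. When critical points are labelled, $\phi_1$ must respect the labels.
\end{definition}

The \emph{central component} $\M^0_{K,\theta}$ is the component of $\M_{K,\theta}$ containing $0$. If $A$ is open and closed in $\M_{K,\theta}$, we write $\ind_g(A)$ for the signed number of parameters of type $g$ in $A$. This is a Brouwer degree, defined in Section \ref{sec:central}. For example, suppose that $0$ has period $n+1$ under $g$ and that these parameters are non-degenerate zeros of $P_n(c)=f_c^n(c)$. Then each counts with the sign of $\det D_cP_n$.

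\begin{theorem}\label{thm:central}
Let $K\geq 1$ and $\theta$ be arbitrary, and let $g$ be a postcritically finite quadratic polynomial. Then $f_c$ has type $g$ for some $c\in\M^0_{K,\theta}$. Moreover, if $A$ is open and closed in $\M_{K,\theta}$, then $\ind_g(A)=1$ if $0\in A$, and $\ind_g(A)=0$ otherwise.
\end{theorem}

For $K=1$ this gives back the connectivity of $\M$. The same method follows the parameter rays of \cite{Fle26} through the folds and down to potential zero. Here and below, $I(f)$ is the escaping set of $f$.

\begin{theorem}\label{thm:rays}
The map $\Psi$ sends $\C\setminus\M_{K,\theta}$ onto $I(f_0)$. For every angle $\vartheta$, the set $\mathcal{R}_\vartheta=\{c:\arg\Psi(c)=\vartheta\}$ accumulates on $\M^0_{K,\theta}$, and $0$ and $\infty$ lie in one component of $\M_{K,\theta}\cup\mathcal{R}_\vartheta\cup\{\infty\}$.
\end{theorem}

\begin{corollary}\label{cor:limit}
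Let $\epsilon>0$. If $K$ is close enough to $1$ then, for all $\theta$, the set $\partial\M$ lies in the $\epsilon$-neighbourhood of $\M^0_{K,\theta}$, and $\M_{K,\theta}$ lies in the $\epsilon$-neighbourhood of $\M$.
\end{corollary}

Theorem \ref{thm:central} is a case of a statement in every degree $d\geq2$. We parametrize monic centred polynomials with labelled critical points by
\[ \PP=\{a\in\C^d: a_1+\dots+a_{d-1}=0\},\qquad p_a(z)=a_d+d\int_0^z\prod_{i<d}(\zeta-a_i)\,d\zeta .\]

\begin{definition}
A map $h$ is \emph{admissible} if it is an orientation preserving $C^1$ diffeomorphism of $\C$ fixing $0$ such that, for some $\gamma>1/d$, the ratio $|h(z)|/|z|^\gamma$ lies between positive constants for $|z|\geq1$. When $d=2$, the maps $h_\alpha$ with $\alpha>1/2$ are also called admissible. We write $\CC_h$ for the set of $a\in\PP$ for which all critical orbits of $f_a=p_a\circ h$ are bounded, and $\CC_h^0$ for its component containing $0$.
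\end{definition}

\begin{theorem}\label{thm:general}
Let $d\geq 2$, let $h$ be admissible and let $g=p_{a^*}$ be postcritically finite. Then $f_a$ has type $g$ for some $a\in\CC^0_h$. Moreover, there is an integer $\nu(g)\geq1$, independent of $h$, such that for every open and closed $A\subset\CC_h$,
\[ \ind_g(A)=\begin{cases}\nu(g)&\text{if } 0\in A,\\ 0&\text{if } 0\notin A.\end{cases}\]
\end{theorem}

There is no restriction on the dilatation, but quasiconformality cannot replace admissibility. The map $h(z)=\sqrt3\,z\max\{1,|z|^{-1/2}\}$ is $2$-quasiconformal and satisfies $|h(z)^2+c|\geq3|z|-|c|$, so its Mandelbrot set is $\{0\}$.

Our last theorem shows that $\CC_h^0$ need not be all of $\CC_h$, even for dilatation arbitrarily close to $1$. For $\alpha>1$, it refutes the first prediction of \cite{BSTV93} and confirms the second.

\begin{theorem}\label{thm:islands}
For every $\alpha>1$, the set $\CC_\alpha$ has infinitely many components. In particular, it is neither connected nor locally connected.
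\end{theorem}

We do not decide here whether there are non-central components for $1/2<\alpha<1$, or for the affine stretch.

Theorem \ref{thm:general} is a planar counterpart of the intermediate value theorem for kneading sequences \cite{MT88} and of the theorem on full families of interval maps \cite{MS93}. For holomorphic families of quadratic-like maps, a winding number forces all types to appear by the straightening theory of \cite{DH85}. That theory is unavailable here, as the iterates of our maps need not have bounded dilatation. For polynomials of higher degree, connectivity of the locus is due to Branner and Hubbard \cite{BH88} and to Lavaurs \cite{Lav89}; see also \cite{DP11}. Kahn \cite{Kah01} gave a topological proof that $\M$ is connected. Bruin and van Noort \cite{BvN04} studied a non-conformal quadratic family, and its external rays, by theoretical and numerical means.

We borrow three ideas. We use the obstruction found by Levy \cite{Lev85}. The deformation in Section \ref{sec:deform} is a topological substitute for the stretching of \cite{BH88}. Finally, the islands in Theorem \ref{thm:islands} are found by magnifying parameter space at a preperiodic parameter, as in \cite{Tan90}. In our case the magnified picture is folded, and the fold cuts pieces off the filled Julia set.

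Section 2 fixes notation and states the results we quote. In Section \ref{sec:type} we show that a type cannot degenerate in a $C^1$ family. In Section \ref{sec:deform} we deform escaping maps to polynomials. Section \ref{sec:central} combines these to prove the results on the central component, and Section \ref{sec:islands} proves Theorem \ref{thm:islands}.

\section{Preliminaries}

We write $x\asymp y$ if $x/y$ lies between two positive constants, and $x\gtrsim y$ if it is bounded below by one.

\subsection{The mappings $p_a\circ H$}

If $H$ is an orientation preserving homeomorphism of $\C$, then $f=p_a\circ H$ is a branched covering. Its critical points are $\omega_i=H^{-1}(a_i)$ and its critical values are $v_i=p_a(a_i)$, for $i<d$. We will use two elementary facts.
\begin{enumerate}
\item[(F1)] If an open disk $D$ contains $u$ and no critical value of $f^r$ other than possibly $u$, then each component of $f^{-r}(D)$ is a topological disk containing exactly one preimage of $u$.
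\item[(F2)] If all the $v_i$ equal $v$, then $p_a(z)=z^d+v$.
\end{enumerate}

\begin{lemma}
If $h$ is admissible, then $\CC_h$ is compact.
\end{lemma}

\begin{proof}
Let $m(a)=\max_i|v_i|$. By (F2), $m$ vanishes only at $0$. By homogeneity, there is then a constant $C$ with $|p_a(w)|\geq|w|^d/2$ for $|w|^d\geq Cm(a)$. Since $|h(z)|^d/|z|\to\infty$, there is $R_0$ such that $|f_a(z)|\geq2|z|$ for $|z|\geq\max\{R_0,m(a)\}$. Hence $\CC_h$ is closed and lies in the compact set $\{m\leq R_0\}$.
\end{proof}

\begin{definition}
A family $f_t=p_{a(t)}\circ H_t$, indexed by a metric space, is \emph{tame} if each $f_t$ is $C^1$, the quantities $a(t)$, $H_t(z)$ and $Df_t(z)$ are continuous in $(t,z)$, and $Df_t$ vanishes at the critical points.
\end{definition}

For admissible $h$, the family $f_a=p_a\circ h$ is tame, and $Df_a$ is invertible away from the critical points.

\subsection{Critical relations}

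Fix a postcritically finite $g=p_{a^*}$. List the points of $Q$ by following the orbits of $a^*_1,\dots,a^*_{d-1}$ in turn, stopping each one when it reaches a point already listed. This gives relations $g^{n_i}(a_i^*)=g^{m_i}(a^*_{j_i})$ with $n_i\geq0$, $j_i\leq i$ and $m_i<n_{j_i}$. The points $g^k(a_i^*)$, for $k<n_i$, enumerate $Q$ without repetition. For $f=p_a\circ H$ we set
\begin{equation}\label{eq:F}
F(f)=\big(f^{n_i}(\omega_i)-f^{m_i}(\omega_{j_i})\big)_{i<d}\in\C^{d-1}.
\end{equation}
Then $F(f)=0$ exactly when there is a map $\iota:Q\to\C$ with $\iota(a_i^*)=\omega_i$ and $\iota\circ g=f\circ\iota$. In that case $\iota(Q)$ contains the critical values of all iterates of $f$. If $f$ has type $g$, then $F(f)=0$ and $\iota=\phi_0|_Q$ is injective.

\subsection{Quoted results}\label{sec:quoted}

Let $N\subset\PP$ be open and let $F:N\to\C^{d-1}$ be continuous. If $Z$ is a compact and relatively open subset of $F^{-1}(0)$, we write $\deg(F,Z)$ for the Brouwer degree at $0$ of $F$ on a small neighbourhood of $Z$. If instead $F$ is defined on $N\times[0,1]$, and $Z$ is compact and relatively open in its zero set, then the degree $\deg(F_t,Z_t)$ of the slices does not depend on $t$. An isolated zero of a holomorphic map has positive degree. See \cite{Llo78}.

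For $d=2$, the only polynomial $z^2+c$ of type $g$ is $g$ itself \cite{DH93}, and its parameter is a simple zero of \eqref{eq:F}; see \cite{DH84,DH85}.

The following facts from \cite{Fle26} are used only for Theorem \ref{thm:rays}. The map $\Psi$ is continuous with values in $I(f_0)$. On compact subsets of $\C\setminus\M_{K,\theta}$ we have, uniformly as $n\to\infty$,
\begin{equation}\label{eq:Psi}
f_0^n(\Psi(c))=\psi_c(P_n(c))=P_n(c)+o(1).
\end{equation}
Let $G_0$ be the Green's function of $f_0$. A point of $I(f_0)$ is determined by its argument and its value of $G_0$. The function $G_{\M}=G_0\circ\Psi$ extends continuously by $0$ to $\M_{K,\theta}$, and tends to $\infty$ with $c$.

The last result is used only for Theorem \ref{thm:islands}. It is due to Hartman \cite{Har60}; for the dependence on parameters see \cite{New17}.

\begin{theorem}\label{thm:hartman}
Let $T_c$ be a real-analytic family of local diffeomorphisms of the plane, with a hyperbolic fixed point $\pi(c)$ whose eigenvalues $\lambda_c,\mu_c$ are real and of distinct moduli. For $c$ near a given parameter there are $C^1$ coordinates $(X_c,Y_c)$ centred at $\pi(c)$, depending continuously on $c$ in the $C^1$ topology, with $X_c\circ T_c=\lambda_cX_c$ and $Y_c\circ T_c=\mu_cY_c$.
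\end{theorem}

\section{Persistence of the type}\label{sec:type}

\begin{proposition}\label{prop:clopen}
In a tame family, the set of $t$ for which $f_t$ has type $g$ is open and closed in $\{t:F(f_t)=0\}$.
\end{proposition}

This follows at once from the next two lemmas. We write $\iota_t$ for the map $\iota$ associated with $f_t$. It depends continuously on $t$.

\begin{lemma}
Suppose that $F(f_s)=0$ and that $\iota_s$ is injective. If $t$ is close to $s$ and $F(f_t)=0$, then $f_t$ has type $g$ if and only if $f_s$ does.
\end{lemma}

\begin{proof}
We work on the sphere, where $f_t\to f_s$ uniformly as $t\to s$. Choose small disjoint open disks $D_x$ about the points $\iota_s(x)$, for $x\in Q$, and one about $\infty$. Let $\Sigma$ be the complement of these disks. Take a homeomorphism $k_0$, supported in $\bigcup D_x$, with $k_0\circ\iota_s=\iota_t$.

Both maps are unbranched over $\Sigma$. Matching each point of a fibre of $f_s$ with the nearby point of the same fibre of $f_t$ gives a homeomorphism $k_1:f_s^{-1}(\Sigma)\to f_t^{-1}(\Sigma)$. It matches the complementary disks of these two sets. Matched disks over $D_x$ cover it with the same degree, and are branched at most over $\iota_s(x)$ and $\iota_t(x)$ respectively. The same holds at $\infty$. So $k_1$ extends to a homeomorphism of the sphere with $k_0\circ f_s=f_t\circ k_1$, and $k_1\circ\iota_s=\iota_t$ by (F1).

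If the disks are small and $t$ is close to $s$, then $k_0^{-1}\circ k_1$ is uniformly close to the identity. It fixes $\iota_s(Q)\cup\{\infty\}$, and is therefore isotopic to the identity relative to this set. Composing $(\phi_0,\phi_1)$ with $(k_0,k_1)$, or with their inverses, proves the lemma.
\end{proof}

\begin{lemma}\label{lem:collapse}
If $t_n\to s$ and each $f_{t_n}$ has type $g$, then $\iota_s$ is injective.
\end{lemma}

\begin{proof}
Write $f_n,\iota_n,f,\iota$ for $f_{t_n},\iota_{t_n},f_s,\iota_s$. Call $y$ \emph{multiple} if $\iota^{-1}(y)$ has at least two points, and put $Y_n(y)=\iota_n(\iota^{-1}(y))$. This set shrinks to $y$, while the rest of $\iota_n(Q)$ stays away from $y$.

We first claim that the image of a multiple point $y$ is multiple. Otherwise $Y_n(f(y))$ is a single point $u_n$, and a fixed disk $D$ about $f(y)$ contains no other critical value of $f_n$. For large $n$, the set $Y_n(y)$ lies in one component of $f_n^{-1}(D)$ and consists of at least two preimages of $u_n$. This contradicts (F1). So if $\iota$ is not injective, some multiple point $y$ is periodic, say of period $r$.

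Suppose that the cycle of $y$ contains a critical point. Then $Df^r(y)=0$, and by tameness $\|Df_n^r\|\leq1/2$ on a fixed disk about $y$ for large $n$. Let $z,z'$ be distinct points of $Y_n(y)$ at the least possible distance $\rho$. Since $f_n^r$ maps $Y_n(y)$ into itself, $z$ and $z'$ have the same image $u$. The open disk of radius $\rho$ about $u$ contains no other point of $\iota_n(Q)$, and it contains the image of the segment $[z,z']$. This again contradicts (F1).

Now suppose that the cycle contains no critical point. Then $f^r_n$ is injective on a fixed disk about $y$ for large $n$. Let $\gamma$ be a small circle about $y$. For large $n$, both $\gamma$ and $f_n^r(\gamma)$ are essential Jordan curves in a fixed annulus about $y$ which misses $\iota_n(Q)$. Hence they are isotopic relative to $\iota_n(Q)$.

Fix such an $n$. Lifting the isotopy in Definition \ref{def:type} repeatedly gives $\phi_r$, isotopic to $\phi_0$ relative to $Q$, with $\phi_0\circ g^r=f_n^r\circ\phi_r$. Thus $g^r$ maps $\gamma'=\phi_r^{-1}(\gamma)$ homeomorphically onto a curve isotopic to $\gamma'$ in $\C\setminus Q$. The curve $\gamma'$ has at least two points of $Q$ inside it, and the critical points outside it. So its class contains a closed hyperbolic geodesic of $\C\setminus Q$, which is the shortest curve in the class. This geodesic has a lift under $g^r$ in the same class, and the lift has the same length in the metric of $\C\setminus g^{-r}(Q)$. But
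\[ \#g^{-1}(Q)=d\,\#Q-(d-1)>\#Q,\]
so the inclusion $\C\setminus g^{-r}(Q)\to\C\setminus Q$ strictly shortens it. This is a contradiction.
\end{proof}

\section{Deforming the escape locus}\label{sec:deform}

An arbitrary isotopy from $h$ to the identity may turn an escaping parameter into a non-escaping one. We avoid this by first speeding up the escape.

\begin{proposition}\label{prop:deform}
Let $h$ be admissible and let $S\subset\PP\setminus\CC_h$ be compact. For every sufficiently large $\Lambda$ there is a tame family $f_{a,t}=p_a\circ H_{a,t}$, indexed by $\PP\times[0,1]$, with $H_{a,0}=h$ and $H_{a,1}(z)=\Lambda z$, such that $f_{a,t}$ has an unbounded critical orbit whenever $a\in S$.
\end{proposition}

\begin{proof}
Choose $R$ with $|f_a(z)|\geq2|z|$ for $|z|\geq R$ and $a\in S$. By compactness there is $n$ such that the function $u_a=|f_a^n|$ satisfies
\[ u^*(a):=\max_i u_a(v_i)>R\qquad(a\in S).\]
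For $a\in S$ we have
\begin{equation}\label{eq:double}
u_a\circ f_a\geq2u_a\quad\text{on }\{u_a\geq R\}.
\end{equation}
It follows that
\begin{equation}\label{eq:nocrit}
\text{if $u_a(z)\geq u^*(a)$, then the orbit of $z$ contains no critical point,}
\end{equation}
since otherwise $u_a(v_i)\geq2u^*(a)$ for some $i$. At such $z$, therefore, $u_a$ is $C^1$ with non-zero gradient.

For large $|z|$ we have $u_a(z)\asymp|z|^{(d\gamma)^n}$ and $|p_a(\lambda h(z))|\gtrsim|z|^{d\gamma}$, uniformly in $a\in S$ and $\lambda\geq1$. As $d\gamma>1$, there is $T>\max_Su^*$ such that
\begin{equation}\label{eq:double2}
u_a\big(p_a(\lambda h(z))\big)\geq2u_a(z)\quad\text{if }u_a(z)\geq T,\ \lambda\geq1,\ a\in S.
\end{equation}

The set $E=\{(a,z):a\in S,\ u^*(a)\leq u_a(z)\leq T\}$ is compact. Near each of its points there is a constant vector in the $z$-plane along which $u_a$ has derivative greater than $1$. A partition of unity combines these into a vector field on $\C$ which is smooth and compactly supported as a function of $(a,z)\in\PP\times\C$. Along it $u_a$ never decreases, and on $E$ it increases at rate at least $1$. Let $\Phi_{a,t}$ be its flow. If $a\in S$ and $v$ is a critical value with $u_a(v)=u^*(a)$, then
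\begin{equation}\label{eq:flow}
u_a\circ\Phi_{a,t}\geq u_a\quad(t\geq0),\qquad u_a(\Phi_{a,T}(v))\geq T.
\end{equation}
We deform $h$ in three stages. The critical values do not change during the deformation.

\emph{Stage 1.} Take $H=h\circ\Phi_{a,t}$, with $t$ going from $0$ to $T$. By \eqref{eq:double} and \eqref{eq:flow}, $u_a$ at least doubles at each step of the orbit of $v$.

\emph{Stage 2.} Take $H=\lambda\,h\circ\Phi_{a,T}$, with $\lambda$ going from $1$ to $\Lambda$. The same holds by \eqref{eq:double2} and \eqref{eq:flow}.

\emph{Stage 3.} We first define a path $L_{a,s}$ from $h\circ\Phi_{a,T}$ to the identity, independent of $\Lambda$. It starts by running the flow time back to $0$. If $h$ is a diffeomorphism, it continues through the maps $h(\tau z)/\tau$ to $Dh(0)$, and then through $GL_2^+(\R)$ to the identity. If $h=h_\alpha$, it continues by moving the exponent to $1$.

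There are $\epsilon>0$ and $R'$ such that, for all $s$ and all $a\in S$,
\begin{equation}\label{eq:stage3}
\max_i|L_{a,s}(v_i)|\geq\epsilon,\qquad |L_{a,s}(z)|^d\geq\epsilon|z|\quad\text{for }|z|\geq R'.
\end{equation}
For the second estimate, the flow has compact support, and an admissible diffeomorphism satisfies $|h(w)|\gtrsim\min\{|w|,|w|^{1/d}\}$. For the first, compactness reduces us to showing that the $L_{a,s}(v_i)$ cannot all vanish. If they did, then $p_a(z)=z^d+v$ by (F2), the critical point of $f_a$ would be $0$, and $\Phi_{a,t}(v)=0$ for some $t\geq0$. This contradicts \eqref{eq:nocrit} and \eqref{eq:flow}.

Now take $H=\Lambda L_{a,s}$. For large $\Lambda$, \eqref{eq:stage3} shows that $p_a\circ H$ sends some critical value into $\{|z|\geq R'\}$, and at least doubles $|z|$ there. All three stages are tame, so the proof is complete.
\end{proof}

\section{The central component}\label{sec:central}

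Let $h$ be admissible, and regard $F$ as the function $a\mapsto F(f_a)$. Its zeros lie in $\CC_h$. By Proposition \ref{prop:clopen}, the set $Z_g$ of parameters of type $g$ is compact and relatively open in $F^{-1}(0)$. For $A$ open and closed in $\CC_h$, we may therefore define
\[ \ind_g(A)=\deg(F,Z_g\cap A).\]

\begin{proof}[Proof of Theorems \ref{thm:central} and \ref{thm:general}]
When $h$ is the identity, $F$ is holomorphic and its zero set is compact, hence finite. Let $Z^*_g$ be the set $Z_g$ in this case, and put $\nu(g)=\deg(F,Z_g^*)$. As $a^*\in Z_g^*$, we have $\nu(g)\geq1$. If $d=2$, then $\nu(g)=1$ by Section \ref{sec:quoted}.

For general $h$, choose a bounded open set $N$ with $N\cap\CC_h=A$ and $\partial N\cap\CC_h=\emptyset$. Apply Proposition \ref{prop:deform} with $S=\partial N$. Then $F(f_{a,t})\neq0$ for $a\in\partial N$. By Proposition \ref{prop:clopen}, the pairs $(a,t)\in N\times[0,1]$ of type $g$ form a compact and relatively open subset of the zero set. Hence $\ind_g(A)$ is the signed number of $a\in N$ for which $z\mapsto p_a(\Lambda z)$ has type $g$.

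Multiplication by $\Lambda^{d/(d-1)}$ conjugates this map to $p_{a'}$, where
\[ a'=\big(\Lambda^{1/(d-1)}a_1,\dots,\Lambda^{1/(d-1)}a_{d-1},\Lambda^{d/(d-1)}a_d\big).\]
So its parameters of type $g$ form a copy of $Z_g^*$, of total degree $\nu(g)$, which shrinks to $0$ as $\Lambda\to\infty$. If $0\in A$, they all lie in $N$ for large $\Lambda$. If $0\notin A$, then $0\notin\overline N$ and none of them does. This proves the formula for $\ind_g(A)$.

In particular, the compact set $Z_g$ meets every open and closed subset of $\CC_h$ containing $0$. These subsets are closed under finite intersections, and their intersection is $\CC_h^0$ because $\CC_h$ is compact. Thus $Z_g$ meets $\CC_h^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
Let $\gamma$ be a closed curve in $\C\setminus\M_{K,\theta}$, and write $W$ for winding number about $0$. Apply Proposition \ref{prop:deform} with $S=\gamma$. On $\gamma$, the critical point $\omega$ is never periodic during the deformation. So $f_{c,t}^{n+1}(\omega)-\omega$ is a zero-free homotopy from $P_n$ to a polynomial in $c$ of degree $2^n$ with all its zeros in $\Lambda^{-2}\M$. Taking $\Lambda$ large gives $W(P_n\circ\gamma)=2^nW(\gamma)$. Since $f_0$ doubles winding numbers, \eqref{eq:Psi} yields
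\[ W(\Psi\circ\gamma)=W(\gamma).\]

The set $E=\M_{K,\theta}\cup\mathcal{R}_\vartheta\cup\{\infty\}$ is compact. If $0$ and $\infty$ were in different components of $E$, a Jordan curve $\gamma$ disjoint from $E$ would separate them. Then $\Psi\circ\gamma$ would wind about $0$ without taking the argument $\vartheta$, which is impossible.

On the component of $E$ containing $0$ and $\infty$, the function $G_{\M}$ takes every positive value. As $\vartheta$ is arbitrary, $\Psi$ is onto $I(f_0)$. Finally, if $\mathcal{R}_\vartheta$ did not accumulate on $\M^0_{K,\theta}$, then a small open and closed neighbourhood of $\M^0_{K,\theta}$ in $\M_{K,\theta}$ would separate $0$ from $\infty$ in $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
All the sets $\M_{K,\theta}$ lie in $\{|c|\leq2\}$, and escape is an open condition in $(K,\theta,c)$. This gives the second inclusion. For the first, let $g(z)=z^2+c^*$ be postcritically finite, let $K_j\to1$, and take $c_j\in\M^0_{K_j,\theta_j}$ of type $g$. The family indexed by $(K,\theta,c)$ is tame. By Proposition \ref{prop:clopen}, any limit of $(c_j)$ gives a quadratic polynomial of type $g$, so $c_j\to c^*$. It remains to note that $\partial\M$ lies within $\epsilon/2$ of a finite set of such $c^*$.
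\end{proof}

\section{Islands for the radial stretch}\label{sec:islands}

\subsection{The set-up}

In this section $\ell=2\alpha>2$, $q(z)=|z|^{\ell-2}z^2$, $f_c=q+c$ and $b=\Im c$. We have
\begin{equation}\label{eq:im}
\Im f_c(z)=2|z|^{\ell-2}\Re z\,\Im z+b .
\end{equation}
At a real point $x$, the derivative of $f_c$ is diagonal, with horizontal entry $f_c'(x)$ and vertical entry $f_c'(x)/\alpha$.

Put $\beta=2^{1/(\ell-1)}$ and $c_*=-\beta$. Every $z$ with $|z|>\max\{\beta,|c|\}$ escapes. For $c=c_*$ the critical orbit is $0\mapsto-\beta\mapsto\beta$, and the fixed point $\beta$ has multipliers $\lambda_*=2\ell$ and $4$.

Let $\varphi_c$ be the branch of $f_c^{-1}$ from $\C\setminus(c+(-\infty,0])$ to the right half-plane. Then $\|D\varphi_c(z)\|=\frac12|z-c|^{1/\ell-1}$. Since $\beta>1$, there is $\epsilon_0>0$ such that, for $c$ near $c_*$, the map $\varphi_c$ contracts $\{\Re z>-\epsilon_0\}$ by a fixed factor less than $1/2$. Its fixed point is the continuation $\beta(c)$ of $\beta$.

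\begin{lemma}\label{lem:passage}
Let $J\subset\{\Re z>-\beta\}$ be compact. For large $n$ the following hold.
\begin{enumerate}[(a)]
\item For $|w|<\epsilon_0$ there is a unique $c=c_n(w)$ near $c_*$ with $\varphi_c^n(w)=-c$. The map $c_n$ is a diffeomorphism onto its image, is real on the real axis, and satisfies $|c_n-c_*|=O(2^{-n})$.
\item If $|c-c_*|\leq n^{-2}$, $w\in J$ and $\varphi_c^n(w)=-f_c(z)$, then $w=f_c^{n+1}(z)$ and
\[ \Im w=-B'b-2B|z|^{\ell-2}\Re z\,\Im z,\qquad\text{where } B\asymp B'\asymp4^n.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $c$-derivative of $\varphi_c^n(w)$ is bounded by a geometric series with sum less than $1$, and $\varphi^n_{c_*}(w)=\beta+O(2^{-n})$. So (a) follows from the contraction principle and the implicit function theorem. The inverse of $c_n$ is $c\mapsto f_c^{n+1}(0)$.

For (b), let $\zeta_j=\varphi_c^{n-j}(w)$ and $M_j=2|\zeta_j|^{\ell-2}\Re\zeta_j$ for $0\leq j<n$. These numbers are bounded below by a positive constant, and $M_j=4+O(n^{-2}+2^{j-n})$. By \eqref{eq:im},
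\[ \Im w=B(\Im\zeta_0+sb),\qquad B=M_0\cdots M_{n-1}\asymp4^n,\qquad s=\sum_{j=1}^n\frac1{M_0\cdots M_{j-1}}\to\frac13 .\]
Now substitute $\zeta_0=-f_c(z)$ and put $B'=(1-s)B$.
\end{proof}

\subsection{A criterion for islands}

Let $c_0$ be real, and let $\pi$ be a real fixed point of $f_{c_0}$ with multipliers $\lambda$ and $\mu=\lambda/\alpha$, where $|\mu|>1$. Take coordinates as in Theorem \ref{thm:hartman}, scaled so that their derivative at $\pi(c)$ is the identity for real $c$. For a small $r>0$ put
\[ V_c^m=\{|X_c|\leq r|\lambda_c|^{-m},\ |Y_c|\leq r|\mu_c|^{-m}\},\qquad V_c=V_c^0.\]
Then $f_c^m$ maps $V_c^m$ onto $V_c$. Real backward orbits approach $\pi$ at the rate $|\lambda|^{-m}$, so $Y_{c_0}$ vanishes on the real axis.

By a \emph{hair} we mean a compact $C^1$ arc $\sigma$ which crosses $\R$ orthogonally and belongs to a continuous family of arcs $\sigma_c\subset\C\setminus I(f_c)$, for $c$ near $c_0$. The local stable manifold of a real saddle of $f_{c_0}$ is a hair, and so is its image under a real inverse branch.

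The first hypothesis below says that some hair is attached to the rest of the filled Julia set only near the real axis. The second says that, in certain windows of parameters, a point of the critical orbit crosses the hair but cannot descend to the real axis.
\begin{enumerate}
\item[(H1)] There is a hair $\sigma$ such that, for each $\epsilon>0$, some open set $U\supset\sigma$ satisfies $\overline U\subset\inte V_{c_0}$ and $\partial U\cap\{|\Im z|\geq\epsilon\}\subset I(f_{c_0})$.
\item[(H2)] There are a constant $C$, a geometric sequence $b_k\downarrow0$, open sets $\Delta_k\subset\{|c-c_0|<2k^{-2}\}$ and functions $z_k(c)=\pm f_c^{N_k}(0)$ with the following property. If $m=m(k)$ is any sequence with $|\mu|^{-m}\asymp b_k$, then for large $k$:
\begin{enumerate}[(a)]
\item the set $E_k=\{c\in\Delta_k:z_k(c)\in V_c^m\}$ is compact, and on it we have $|\Im(z_k-\pi(c))|\geq b_k/C$;
\item there is a path in $\Delta_k$ along which $z_k\in V_c$ and $|\Im(z_k-\pi(c))|\leq Cb_k$, and on which $\lambda_c^mX_c(z_k)$ takes both values $\pm r$.
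\end{enumerate}
\end{enumerate}

\begin{lemma}[Island Lemma]\label{lem:island}
If (H1) and (H2) hold, then $\CC_\alpha$ has infinitely many components.
\end{lemma}

\begin{proof}
The function $Y_{c_0}$ changes sign along $\sigma$. Choose $\delta\in(0,r)$ so that a subarc of $\sigma$ joins $\{Y_{c_0}<-\delta\}$ to $\{Y_{c_0}>\delta\}$. Put $\tau=\delta/(3C|\mu|)$, choose $m$ with $\tau\leq|\mu|^mb_k<|\mu|\tau$, and let $u(c)=f_c^m(z_k(c))$. Since $m=O(k)$, we have $(\mu_c/\mu)^m\to1$ on $\Delta_k$. Also,
\begin{equation}\label{eq:Y}
Y_c(z)=\Im(z-\pi(c))+o(b_k)\quad\text{if }c\in\Delta_k\text{ and }|z-\pi(c)|=O(b_k).
\end{equation}

By (a) and \eqref{eq:Y}, $|Y_c(u(c))|\geq\tau/(2C)$ on $E_k$ for large $k$. Hence $|\Im u|\geq\epsilon$ on $E_k$, for some $\epsilon>0$ independent of $k$. Take $U$ from (H1) for this $\epsilon$, and set
\[ \Omega_k=\{c\in E_k:u(c)\in U\}.\]
For large $k$ this set is open, because $\overline U\subset\inte V_c$. Its boundary lies in the compact set $E_k$, and is mapped by $u$ into $\partial U\cap\{|\Im z|\geq\epsilon\}$. This fixed compact set escapes under $f_c$ for all $c$ near $c_0$. So $\Omega_k\cap\CC_\alpha$ is open and closed in $\CC_\alpha$.

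To see that it is not empty, take a subpath in (b) on which $\lambda_c^mX_c(z_k)$ runs between $-r$ and $r$ without leaving $[-r,r]$. On it $|z_k-\pi(c)|=O(b_k)$. By \eqref{eq:Y}, the subpath lies in $E_k$ and $|Y_c(u)|\leq\delta$ there. Thus $u(c)$ crosses $V_c$ horizontally within the strip $|Y_c|\leq\delta$, while $\sigma_c$ crosses this strip vertically. By the Poincar\'e--Miranda theorem, $u(c)\in\sigma_c\subset U$ for some $c$ on the subpath. This $c$ lies in $\Omega_k\cap\CC_\alpha$.

So each $\Omega_k$ with $k$ large contains a component of $\CC_\alpha$. The sets $\Omega_k$ shrink to $c_0$, and they do not contain $c_0$ because $z_k(c_0)$ is real. Hence no component lies in infinitely many of them.
\end{proof}

In both applications the fold comes from the following observation: for $s>0$,
\begin{equation}\label{eq:fold}
\Re q(w)\leq\tfrac12|w|^\ell-s\quad\text{implies}\quad |\Im w|\geq\tfrac12|w|\gtrsim s^{1/\ell}.
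\end{equation}

\subsection{Proof of Theorem \ref{thm:islands} for $\alpha\geq7/4$}

We take $c_0=c_*$ and $\pi=\beta$, so $\lambda=\lambda_*$ and $\mu=4$. Since $\alpha^{\ell-1}\geq(7/4)^{5/2}>4$, we have
\begin{equation}\label{eq:threshold}
4<\lambda^{1-1/\ell}.
\end{equation}
Write $\varphi=\varphi_{c_*}$ and $D^+=\{\Re z>0,\ |z|<2\beta\}$. Fix $N$ with $\varphi^N(\overline{D^+})\subset\inte V_{c_*}$.

\emph{Verification of (H1).} For large $n$, the equation $\beta-x^\ell=\varphi^n(x)$ has a solution $x\in(0,\beta^{1/\ell})$, and $x\asymp\lambda^{-n/\ell}$. This point is fixed by $f_{c_*}^{n+1}$. The moduli of its multipliers are comparable to $\lambda^nx^{\ell-1}$ and $4^nx^{\ell-1}$, so by \eqref{eq:threshold} it is a saddle. Let $\sigma_0\subset D^+$ be its local stable manifold. Every point of $\partial D^+$ except $0$ escapes, since $f_{c_*}(iy)=-\beta-|y|^\ell$. Hence $\sigma=\varphi^N(\sigma_0)$ and $U=\varphi^N(D^+)$ satisfy (H1).

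\emph{Verification of (H2).} We write $c=c_k(w)$ and set
\[ b_k=4^{-k}\lambda^{-k/\ell},\qquad\Delta_k=\{c_k(w):|w|<k\lambda^{-k/\ell}\},\qquad z_k=-f_c(w)=-c-q(w).\]
Note that $m-k\to\infty$. All estimates below are uniform on $\overline{\Delta_k}$.

Lemma \ref{lem:passage}(b), with $z=0$, gives $\Im w=-B'b$ with $B'\asymp4^k$. By \eqref{eq:threshold},
\[ |\Im q(w)|\leq2|w|^{\ell-1}|\Im w|=o(|b|).\]
By \eqref{eq:im}, $\Im\beta(c)=-(\frac13+o(1))b$. Therefore
\begin{equation}\label{eq:height1}
|\Im(z_k-\beta(c))|=(\tfrac23+o(1))|b|\asymp4^{-k}|\Im w| .
\end{equation}
Next, $X_c(-c)=\lambda_c^{N-k}X_c(\varphi_c^N(w))$, and $X_{c_*}(\varphi^N(0))<0$. So
\begin{equation}\label{eq:width1}
X_c(z_k)=-s-\Re q(w)+o(|w|^\ell),\qquad\text{where } s=-X_c(-c)\asymp\lambda^{-k}.
\end{equation}

Suppose that $c\in\overline{\Delta_k}$ and $z_k\in V_c^m$. Then $X_c(z_k)=o(\lambda^{-k})$, and \eqref{eq:width1} and \eqref{eq:fold} give $|\Im w|\geq|w|/2\gtrsim\lambda^{-k/\ell}$. With \eqref{eq:height1}, this is the lower bound in (a). Also $|z_k-\beta(c)|=O(b_k)$, so \eqref{eq:height1} gives $|w|=O(\lambda^{-k/\ell})$. Hence $c\in\Delta_k$, and $E_k$ is compact.

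For (b), take $w=iy$ with $0\leq y\leq C_1\lambda^{-k/\ell}$, where $C_1$ is a large constant. By \eqref{eq:width1}, $X_c(z_k)$ has opposite signs at the two ends, and modulus $\gtrsim\lambda^{-k}$ there. The upper bound follows from \eqref{eq:height1}. Lemma \ref{lem:island} now applies. \qed

\begin{remark}
It is conjectured in \cite[Section 3]{BSTV93} that the Julia set of $f_{c_*}$ is a real interval for all $\alpha<2$, and this is proved there for $\alpha$ up to $1.7$. The arc $\sigma_0$ shows that the conjecture fails for $7/4\leq\alpha<2$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:islands} for $1<\alpha<7/4$}

Now \eqref{eq:threshold} may fail. We will move to a nearby real parameter whose critical orbit lands on a saddle.

\emph{The fixed point.} We take for $\pi$ the negative fixed point. For $c=c_*$ it satisfies $|\pi|^\ell+|\pi|=\beta$. Since $\ell<7/2$, we have $\beta^2>3/2$, which says that $\beta^{-\ell}+\beta^{-1}<\beta$. Hence $1/\beta<|\pi|<1$ and $|\mu|=2|\pi|^{\ell-1}>1$. So the boxes $V_c$ are defined for all $c$ near $c_*$.

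The real map $f_{c_*}$ has negative Schwarzian derivative, and its critical point lands on a repelling fixed point. By Singer's theorem \cite{MS93}, all its real cycles are horizontally repelling. The increasing self-map $(-\varphi_{c_*})^2$ of $[-\beta,0]$ thus has only attracting fixed points, and so has just one. It follows that $(-\varphi_{c_*})^j(0)\in\inte V_{c_*}$ for some $j$.

Let $D=\{|z|<2\beta\}\setminus\{x\in\R:|x|\geq1\}$. If $N$ is large, and then $c$ is real and close to $c_*$, the map $\varphi_c\circ(-\varphi_c^N)$ is defined on $D$ and takes values close to $0$. Hence
\[ \chi=(-\varphi_c)^j\circ\varphi_c\circ(-\varphi_c^N):D\to\inte V_c\]
is an inverse branch of an iterate of $f_c$, and it is real on $(-1,1)$.

\emph{The parameter.} Let $n$ be large and put $R_c=f_c^{n+1}$. Let $c$ be real with $|c-c_*|\leq n^{-2}$. On compact subintervals of $(-\beta,\infty)$, the map $\Theta_c=\varphi_c^n$ satisfies
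\[ \Theta_c'\asymp\lambda_*^{-n},\qquad\partial_x\log\Theta_c'=O(1),\qquad\partial_c\log\Theta_c'=O(n).\]
By the intermediate value theorem there is $\xi\asymp\lambda_*^{-n/(\ell-1)}$ such that $c_0=c_n(\xi)$ satisfies $\Theta_{c_0}(\xi)-\Theta_{c_0}(-\xi)=\xi^\ell$. Since $\Theta_c(R_c(x))=-c-|x|^\ell$, this means that
\[ R_{c_0}(0)=\xi,\qquad R_{c_0}(\pm\xi)=-\xi .\]

For $c=c_n(\tau\xi)$, the same estimates show that $\xi^{-1}R_c(\xi x)\to\tau-2|x|^\ell$ as $n\to\infty$, locally in $C^1$ in $(\tau,x)$. So the horizontal multiplier $\kappa$ of $-\xi$ tends to $2\ell$. The vertical multiplier is $\kappa\alpha^{-n-1}$, and thus $-\xi$ is a saddle. In the limit family at $\tau=1$, the second image of $0$ moves with speed $1-2\ell$ and the fixed point moves with speed $1/(1-2\ell)$. These speeds differ.

Let $(\tilde X_c,\tilde Y_c)$ be linearizing coordinates for $R_c$ on a small box about the saddle, scaled as before, and let $\kappa_c$ be the expanding multiplier. By the last remark and the symmetry under complex conjugation,
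\begin{equation}\label{eq:trans}
\tilde X_c(R_c^2(0))=A_1\Re(c-c_0)+o(|c-c_0|),\qquad A_1\neq0.
\end{equation}

Consider the increasing inverse branch $\Gamma(y)=-(\Theta_{c_0}(\xi)-\Theta_{c_0}(y))^{1/\ell}$ of $R_{c_0}$. It maps $[\pi,0]$ into a subinterval which is close to $0$ for large $n$. At any fixed point $y$ of $\Gamma$ we have $R_{c_0}'(y)=(1+o(1))\,\ell\,(\xi+|y|)/|y|>1$. So $-\xi$ is its only fixed point, and attracts all of $[\pi,0]$. Choose $i$ such that $\Gamma^i(0)$ and $\Gamma^i(\pi)$ lie inside the box about the saddle. Their coordinates are $(t_0,0)$ and $(t_1,0)$, with $t_1<0<t_0$.

\emph{Verification of (H1).} The box $V_{c_0}$ contains the escaping point $\chi(3i\beta/2)$, where here $i=\sqrt{-1}$. Its backward orbit in the box tends to $\pi$, so $\pm\pi\in\overline{I(f_{c_0})}$. The set $I(f_{c_0})$ is connected: as the critical orbit is bounded, it is an increasing union of annuli. Join an escaping point near $\pi$ to one near $-\pi$ by a path in $I(f_{c_0})$. We push this path radially into $\{|z|\leq3\beta/2\}$, reflect it and perturb it, so that it lies in $D\cap\{\Im z>0\}$. We then add short vertical segments down to $\R$ and extract a simple arc.

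This arc and its reflection bound a Jordan domain $U_0$ with $\overline{U_0}\subset D$. The boundary of $U_0$ escapes outside arbitrarily small neighbourhoods of $\pm\pi$. A short local stable manifold $\sigma_0$ of $-\xi$ meets $U_0$ and misses $\partial U_0$, so it lies in $U_0$. Then $\sigma=\chi(\sigma_0)$ and $U=\chi(U_0)$ satisfy (H1).

\emph{Verification of (H2).} We fix a large $n$ and a small $\rho>0$, and let $k\to\infty$. Put $b_k=\kappa^{-k/\ell}$ and
\[ s_k=\kappa_c^k\tilde X_c(R_c^2(0)),\quad w=R_c^{k+i+2}(0),\quad s_k'=\kappa_c^k\tilde X_c(R_c^2(w)),\quad z_k=R_c^{k+i+2}(w).\]
Let $\Delta_k'$ be the compact set defined by the successive conditions
\[ |\Re(c-c_0)|\leq k^{-2},\qquad|b|\leq kb_k,\qquad|s_k-t_0|\leq\rho,\qquad|s_k'-t_1|\leq\rho,\]
and let $\Delta_k$ be the open set on which all four are strict. The third condition says that the critical orbit spends $k$ steps in the box about the saddle and returns to a point $w$ within $O(\rho)$ of $0$. Then $s_k'$ is defined. The fourth says that the orbit spends $k$ more steps in the box, leaves on the other side, and arrives at a point $z_k$ within $O(\rho)$ of $\pi$.

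We first estimate imaginary parts along the $R_c$-orbit from $0$ to $z_k$, assuming $b\neq0$. By Lemma \ref{lem:passage}(b), the ratio $y=-\Im z/b$ starts at $0$ and evolves by
\[ y\mapsto B'+My,\qquad M=-2B|z|^{\ell-2}\Re z .\]
Until the last $i$ steps the orbit lies in $\{|z|\leq2\xi\}$, where $M=O(\alpha^{-n})$. There, from the first step on, $y\asymp4^n$ with constants independent of $n$. In the last $i$ steps we have $\Re z<0$ and $M>0$, so $y\geq B'$. As $n$ is large, $y$ lies in $[2,C_2]$ at both $w$ and $z_k$, for some $C_2$ independent of $k$. By \eqref{eq:im}, $|\Im\pi(c)|\leq|b|$. Hence on $\Delta'_k$,
\begin{equation}\label{eq:height2}
|b|\leq|\Im w|\leq C_2|b|,\qquad |b|\leq|\Im(z_k-\pi(c))|\leq2C_2|b| .
\end{equation}
This is trivial for $b=0$, and the estimate for $w$ needs only the first three conditions.

Next, $\tilde X_c(R_c^2(w))$ is a $C^1$ function of $q(w)$. At $c=c_0$ and $w=0$ its derivative is a positive multiple $A_2$ of the real part, because $R_{c_0}$ has a maximum at $0$ and $R_{c_0}'(\xi)<0$. So, for small $\rho$ and large $k$,
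\begin{equation}\label{eq:width2}
s_k'=s_k+A_2\kappa_c^k\big(\Re q(w)+e\big),\qquad|e|\leq\tfrac12|w|^\ell .
\end{equation}
On $\Delta_k'$, the difference $s_k-s_k'$ is bounded below by a positive constant. By \eqref{eq:fold}, it follows that $|\Im w|\geq|w|/2\gtrsim b_k$. With \eqref{eq:height2}, this is the lower bound in (a).

Suppose that $c\in\Delta_k'$ and $z_k\in V_c^m$. Then \eqref{eq:height2} gives $b=O(b_k)$ and $w=O(b_k)$. Since $w\to0$ and $z_k\to\pi$, and $R_{c_0}^i$ is a diffeomorphism near $\Gamma^i(0)$ and $\Gamma^i(\pi)$, we have $s_k\to t_0$ and $s_k'\to t_1$. By \eqref{eq:trans}, $\Re(c-c_0)=O(b_k)$. So all four conditions are strict, and $E_k$ is compact.

For (b), fix $b=C_1b_k$ with $C_1$ a large constant, and vary $\Re c$. By \eqref{eq:trans} there is a segment on which $s_k$ runs through $[t_0-\rho/2,t_0+\rho/2]$. At its ends, $w$ is close to fixed non-zero real numbers of opposite signs, so $s_k'>0$ there by \eqref{eq:width2}. At some point in between we have $\Re w=0$. There $\Re q(w)=-|w|^\ell\leq-C_1^\ell\kappa^{-k}$, and so $s_k'<t_1-\rho$.

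Hence there is a subsegment in $\Delta_k$ on which $s'_k$ runs through $[t_1-\rho/2,t_1+\rho/2]$. Along it $z_k$ stays in $V_c$, and $X_c(z_k)$ passes between values of opposite signs which are bounded away from $0$. The upper bound in (b) follows from \eqref{eq:height2}. By Lemma \ref{lem:island}, $\CC_\alpha$ has infinitely many components.

Finally, a locally connected compact set has finitely many components. This completes the proof of Theorem \ref{thm:islands}. \qed

\end{document}
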